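\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pprod}{\sideset{}{'}\prod}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[The non-perfect limit conjecture]{The non-perfect limit conjecture
and doubly-bounded fermionic forms}
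\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatayama et al.\ conjectured that infinite products of non-perfect
Kirillov--Reshetikhin modules are governed by the embeddings
$B_n\subset D_{n+1}$, $C_n\subset A_{2n-1}$, $F_4\subset E_6$ and
$G_2\subset B_3\subset D_4$. We prove the character form of this conjecture
in all these types, for arbitrary inhomogeneous products. As in Warnaar's
use of the Burge transform, we first establish a doubly-bounded polynomial
identity and then release its bounds. The same identity yields
Rogers--Ramanujan-type identities for cosets, and shows that the
ferromagnetic limit of the level-restricted fermionic form is a branching
function for a Levi subalgebra.
\end{abstract}

\maketitle

\section{Introduction}
In 1998 Hatayama, Kuniba, Okado, Takagi and Yamada \cite[\S2.4]{HKOTY},
prompted by a Bethe ansatz calculation of Kuniba \cite{Kuniba}, made a
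prediction about the Kirillov--Reshetikhin (KR) modules $W_s^{(a)}$. To state
it, write $L_{\g}(k)$ for the integrable module of highest weight $k\Lambda_0$
of the untwisted affinization of a simple Lie algebra $\g$.

\begin{conjecture}[Homogeneous non-perfect limit]\label{conj1}
Let $\g\subset\y$ be one of $B_n\subset D_{n+1}$, $C_n\subset A_{2n-1}$,
$F_4\subset E_6$, $G_2\subset B_3$, with $t=3$ in the last case and $t=2$
otherwise. Let $\alpha_a$ be short and $t\nmid s$. As $N\to\infty$ through the
multiples of a suitable integer, the normalized graded character of
$(W_s^{(a)})^{\otimes N}$ tends to the character of
$L_{\g}(\lfloor s/t\rfloor)\otimes L_{\y}(1)$.
\end{conjecture}

The original is phrased in terms of crystals of semi-infinite paths. We have
stated what it asserts about characters, and this is the only form we
consider. Its striking feature is the algebra $\y$, which plays no part in the
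definition of the modules. Hatayama, Kuniba, Okado, Takagi and Tsuboi
\cite[\S3]{HKOTT} extended the conjecture to products of different KR modules,
and found by computer that $G_2$ can then produce even $D_4$. To give their
version we must first say what the graded character is.

Let $\g$ have rank $n$, simple roots $\alpha_a$, fundamental weights
$\omega_a$, weight lattice $P$, dominant weights $P_+$ and coroot lattice
$Q^\vee$. Long roots have square length $2$, and in types $ADE$ all roots count
as long. Put $t_a=2/(\alpha_a,\alpha_a)$, $t=\max_a t_a$,
$\alpha_a^\vee=t_a\alpha_a$ and $\omega_a^\vee=t_a\omega_a$. A \emph{string} is
a pair $(a,i)$ with $1\le a\le n$ and $i\ge1$. Its \emph{colour} is $a$ and its
\emph{position} is $i/t_a$. An \emph{array} is a finitely supported function on
the strings, and $\delta_i^{(a)}$ is the indicator of $(a,i)$. For arrays set
\begin{gather*}
A(m,m')=\sum_{a,b,i,j}(\alpha_a,\alpha_b)\min(t_bi,t_aj)\,
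m_i^{(a)}m_j'^{(b)},\qquad
\langle\mu,m\rangle=\sum_{a,i,j}\min(i,j)\,\mu_j^{(a)}m_i^{(a)},\\
\alpha(m)=\sum_{a,i}i\,m_i^{(a)}\alpha_a,\qquad
\omega(\mu)=\sum_{a,i}i\,\mu_i^{(a)}\omega_a .
\end{gather*}
We write $(z)_k=(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j)$, with $1/(q)_k=0$ for $k<0$,
and $(q)_m=\prod_{a,i}(q)_{m_i^{(a)}}$ for an array $m$. The $q$-binomial
coefficient $\qbin{p+k}{k}$ is $(q)_{p+k}/((q)_p(q)_k)$ if $p,k\ge0$, and zero
otherwise.

A nonnegative integer array $\mu$ encodes the product with $\mu_i^{(a)}$
factors $W_i^{(a)}$. For $\lambda\in P_+$ its fermionic form is
\begin{equation}\label{M}
M(\mu,\lambda;q)=\sum_m q^{\frac12A(m,m)-\langle\mu,m\rangle}
\prod_{a,i}\qbin{p_i^{(a)}+m_i^{(a)}}{m_i^{(a)}} .
\end{equation}
The sum is over nonnegative integer arrays with
$\omega(\mu)-\alpha(m)=\lambda$, and the vacancy numbers are
$p_i^{(a)}=\langle\mu,\delta_i^{(a)}\rangle-A(m,\delta_i^{(a)})$. With
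$V_\lambda$ the irreducible $\g$-module of highest weight $\lambda$, the graded
character in question is
\[
\M_\mu(q)=\sum_{\lambda\in P_+}M(\mu,\lambda;q)\ch V_\lambda .
\]
Indeed, $\M_\mu(1/q)$ is the character of the fusion product of the KR modules
\cite{AK,DFK08,Naoi}. In nonexceptional types $M$ is also the one-dimensional
sum of the KR crystals, up to a power of $q$ \cite{OSS}.

Now let $\mu\ne0$, and let $S$ be the set of positions that occur in its
support. List $0$ and the integers $\lfloor x\rfloor,\lceil x\rceil$ for
$x\in S$, without repetition, as $0=k_0<k_1<\dots<k_r$. An open interval
$(k_{j-1},k_j)$ that meets $S$ has length one. It can contain two points of $S$
only if $\g=G_2$. With $\y$ as in Conjecture~\ref{conj1}, put
\[
\LL_S=\bigotimes_{j=1}^r\LL_j,\qquad
\LL_j=\begin{cases}
L_{\g}(k_j-k_{j-1})&\text{if $(k_{j-1},k_j)$ contains no point of $S$},\\
L_{\y}(1)&\text{if it contains one point},\\
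L_{D_4}(1)&\text{if it contains two points}.
\end{cases}
\]
All characters are restricted to the Cartan subalgebra of $\g$ and graded by
$q=e^{-\delta}$, with the highest weight vector contributing $1$.

\begin{conjecture}[General non-perfect limit]\label{conj2}
As $N\to\infty$ through the multiples of a suitable integer, $\M_{N\mu}(q)$
divided by its lowest power of $q$ tends to $\ch\LL_S$.
\end{conjecture}

When $S\subset\Z$, the perfect case, the finite products are Demazure modules
or generalizations of them, and the limit is understood \cite{FL,Naoi}.
Outside this case the conjecture was proved for certain crystals of type
$C_n^{(1)}$ in \cite{HKKOT}. In \cite[\S5]{HKOTY} the limit was written as a
fermionic series, the spinon formula, but was not identified with a character.
We know of no proof in general, nor of any for $F_4$ or $G_2$.

In this paper we prove Conjecture~\ref{conj2}, and hence
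Conjecture~\ref{conj1}, for every $\g$ and $\mu$. Three instances are as
follows.

\begin{theorem}\label{thmex}
Let $\g=F_4$ and let $V_{\omega_4}$ be the $26$-dimensional module. Then
\[
\lim_{N\to\infty}q^{6N^2}\M_{3N\delta_1^{(4)}}(q)=\ch L_{E_6}(1).
\]
For $\g=G_2$ with $\alpha_1$ short,
\[
\lim_{N\to\infty}q^{2N^2}\M_{2N\delta_1^{(1)}}(q)=\ch L_{B_3}(1),\qquad
\lim_{N\to\infty}q^{14N^2}\M_{2N(\delta_1^{(1)}+\delta_2^{(1)})}(q)
=\ch L_{D_4}(1).
\]
\end{theorem}

Our plan has a parallel in Warnaar's work on the Burge transform \cite{Burge,W}. There
a positive multisum is built as a chain of $q$-binomial kernels and is made to
depend on two bounds. An identity is proved with both bounds finite, and only
then are limits taken. We work with a chain attached to $\g$. Once a
bound is released, the sum breaks into pieces indexed by the intervals
$(k_{j-1},k_j)$, and the root lattice of the larger algebra can be read off.

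The two bounds are exchanged by $q\to1/q$, so there is a second limit to take.
In \cite[\S1.5]{HKOTT} it is asked what this ferromagnetic limit means in
representation theory, an answer being available only in type $A$, through
level-rank duality. Theorem~\ref{thmII} answers the question for the
level-restricted sums of weight zero in all untwisted types.

\section{Doubly-bounded fermionic forms}\label{secdb}
It helps to regard arrays as step functions of $x>0$:
\[
\gamma_m(x)=\sum_{i/t_a>x}m_i^{(a)}\alpha_a^\vee,\qquad
\tau_\mu(x)=\sum_{i/t_a>x}\mu_i^{(a)}\omega_a^\vee .
\]
Then, with all integrals over $(0,\infty)$,
\begin{equation}\label{int}
A(m,m')=\int(\gamma_m,\gamma_{m'}),\quad
\langle\mu,m\rangle=\int(\tau_\mu,\gamma_m),\quad
\alpha(m)=\int\gamma_m,\quad\omega(\mu)=\int\tau_\mu .
\end{equation}
In particular $A$ is positive definite.

For nonnegative integer arrays $\nu,\mu$, the two bounds, and for
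$\lambda\in P_+$, define
\begin{equation}\label{K}
K(\nu,\mu;\lambda)=\sum_m q^{\frac12A(m,m)-\langle\mu,m\rangle}
\prod_{a,i}\qbin{p_i^{(a)}+m_i^{(a)}}{m_i^{(a)}} .
\end{equation}
The sum is over nonnegative integer arrays with
$\omega(\nu+\mu)-\alpha(m)=\lambda$, and now
\begin{equation}\label{p}
p_i^{(a)}=\langle\nu+\mu,\delta_i^{(a)}\rangle-A(m,\delta_i^{(a)})
=\int_0^{i/t_a}(\tau_{\nu+\mu}-\gamma_m,\alpha_a^\vee)\,dx .
\end{equation}
Thus $K(0,\mu;\lambda)=M(\mu,\lambda;q)$. Under $q\to1/q$ the coefficient
$\qbin{p+k}{k}$ acquires a factor $q^{-pk}$, and it follows that $q\to1/q$
interchanges $\nu$ and $\mu$ term by term.

To see the Burge chain in \eqref{K}, take $\g=A_1$ and a position $k$ beyond
the supports of $\nu$ and $\mu$. Put $p_k=2L$, and let $\gamma_m$ drop from
$M\alpha$ to $i\alpha$ at $k$. The string at $k$ and the unit interval after it
contribute
\[
q^{i^2}\qbin{2L+M-i}{2L},
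\]
and at position $k+1$ the pair $(L,M)$ has become $(L-i,i)$. This is the kernel
of the Burge transform \cite[Thm.~2.1]{W}. For general $\g$ there is one such
binomial for each colour, and a short colour takes $t$ steps for each step of a
long one. We use this structure, but not Burge's summation formula itself.

Next define
\[
F_\mu(q)=\sum_{m\ge0}
\frac{q^{\frac12A(m,m)-\langle\mu,m\rangle}\,e^{\omega(\mu)-\alpha(m)}}{(q)_m},
\]
a series in the $e^{-\alpha_a}$ whose coefficients are rational in $q$. Our
doubly-bounded identity is the following.

\begin{theorem}\label{thmdb}
We have $F_0(q)=\prod_{\alpha>0}1/(qe^{-\alpha})_\infty$. For nonnegative
integer arrays $\nu$ and $\mu$,
\begin{equation}\label{ratio}
\M_\mu(q)=F_\mu(q)/F_0(q)
\end{equation}
and
\begin{equation}\label{db}
\sum_{\lambda\in P_+}K(\nu,\mu;\lambda)\ch V_\lambda=\M_\nu(1/q)\,\M_\mu(q).
\end{equation}
\end{theorem}

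Parts of this are known. Factorizations of fermionic sums into a series in $q$
and a series in $1/q$ occur in work of Mozgovoy \cite{Moz}, for simply-laced
$\g$, and of Feigin et al.\ \cite{FFJMM}. The cancellation of terms with
negative vacancy numbers, for one bound, is due to Di Francesco and Kedem
\cite{DFK08,DFK14} and Lin \cite{Lin}. We need the statement as given, so we
prove it from scratch in Section~\ref{secproofdb}. The second bound is
essential there even when $\nu=0$, because freezing all colours but one leaves
a doubly-bounded sum of rank one.

All limits below are $q$-adic limits in $\Z[P]((q))$. The next lemma puts
$F_\mu$ in this ring, and allows every limit to be taken term by term.

\begin{lemma}\label{lemfin}
Fix an array $\mu$ and integers $k,D$. Only finitely many integer arrays $m$
that are nonnegative at all positions $>k$ satisfy
$\frac12A(m,m)-\langle\mu,m\rangle\le D$.
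\end{lemma}

\begin{proof}
By \eqref{int} the condition bounds $\int|\gamma_m-\tau_\mu|^2$. Beyond $k$ and
the support of $\mu$, the value $\gamma_m(x)$ is a nonzero element of $Q^\vee$
until the last string of $m$ has been passed. So the positions in the support
of $m$ are bounded, and the positivity of $A$ finishes the proof.
\end{proof}

We also need a known character formula. Let $\C_k$ be the set of integer arrays
that vanish at positions $>k$ and are nonnegative at positions $<k$. Let
$\prod'$ denote a product over the strings at positions $<k$. Then for every
$\g$ and $k\ge1$,
\begin{equation}\label{KNS}
\ch L_{\g}(k)=\frac1{(q)_\infty^n}\sum_{m\in\C_k}
\frac{q^{\frac12A(m,m)}e^{-\alpha(m)}}{\prod'(q)_{m_i^{(a)}}} .
\end{equation}
This is the string function formula conjectured by Kuniba, Nakanishi and Suzuki
\cite{KNS} and proved by Butorac, Ko\v{z}i\'c and Primc \cite{BKP}. Its usual
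form results on eliminating the entries of $m$ at position $k$ in favour of
$\alpha(m)$.

\section{The non-perfect limit conjecture}\label{secmain}
Fix $\mu\neq0$, with $S$ and $k_0,\dots,k_r$ as in the introduction. Let $\SSS$
be the set of all strings whose position lies in $S\cup\{k_1,\dots,k_r\}$.
Only short colours have strings at nonintegral positions. The following lemma
locates the term that dominates \eqref{M}.

\begin{lemma}\label{lemground}
There is a rational array $m^0$, positive on $\SSS$ and zero elsewhere, such
that $\alpha(m^0)=\omega(\mu)$ and $A(m^0,m)=\langle\mu,m\rangle$ for all
arrays $m$.
\end{lemma}

\begin{proof}
For a position $x$ let $w_x=\sum_a\mu_{t_ax}^{(a)}\omega_a^\vee$, summed over
the colours that have a string at $x$. For $x\in S\setminus\Z$ define the
entries of $m^0$ at $x$, and a vector $\xi_x$, by
\[
w_x=\xi_x+\sum_{a\text{ short}}(m^0)_{tx}^{(a)}\alpha_a^\vee,
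\qquad(\xi_x,\alpha_a)=0\quad\text{for all short $\alpha_a$}.
\]
The short simple roots form a connected diagram, and the projection of $w_x$ to
their span is dominant for them and nonzero. So these entries are positive.
For long $\alpha_b$ we have
$(\xi_x,\alpha_b)=-\sum_a(m^0)^{(a)}_{tx}(\alpha_a^\vee,\alpha_b)\ge0$, with
strict inequality when $b$ is adjacent to a short node. Hence $\xi_x$ is
dominant and nonzero.

At an integer $k\ge1$ define $m^0$ by
\[
\sum_a(m^0)_{t_ak}^{(a)}\alpha_a^\vee
=w_k+\sum_{\substack{x\in S\setminus\Z\\|x-k|<1}}(1-|x-k|)\,\xi_x .
\]
The right side is dominant, and it is nonzero exactly when
$k\in\{k_1,\dots,k_r\}$. In that case all $n$ entries are positive. At all
other positions put $m^0=0$.

By construction
\[
\int_0^y(\tau_\mu-\gamma_{m^0})=\sum_{x\in S\setminus\Z}h_x(y)\,\xi_x,
\]
where, with $k=\lfloor x\rfloor$,
\[
h_x(y)=\min(x,y)-(k+1-x)\min(k,y)-(x-k)\min(k+1,y).
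\]
The function $h_x$ vanishes outside $(k,k+1)$. Letting $y\to\infty$ gives
$\alpha(m^0)=\omega(\mu)$. Pairing with $\alpha_a^\vee$ at $y=i/t_a$ gives
$\langle\mu,\delta_i^{(a)}\rangle-A(m^0,\delta_i^{(a)})$. This is zero for long
$\alpha_a$ because $y\in\Z$, and for short $\alpha_a$ because
$(\xi_x,\alpha_a)=0$.
\end{proof}

Put $c=\frac12\langle\mu,m^0\rangle$. We can now state our main result.

\begin{theorem}\label{thmmain}
As $N\to\infty$ through the positive integers for which $Nm^0$ is integral,
\[
q^{cN^2}\M_{N\mu}(q)\to\ch\LL_S .
\]
\end{theorem}

The right side has constant term $1$, so this is Conjecture~\ref{conj2}. The
proof is in the next section, and we turn first to examples.

For $F_4$ and $\mu=\delta_1^{(4)}$ we have $S=\{1/2\}$. The array $m^0$ has
entries $(\frac13,\frac23)$ in colours $3,4$ at position $\frac12$, and
$(1,2,\frac43,\frac23)$ at position $1$. Thus $c=\frac23$.

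For $G_2$ and $\mu=\delta_1^{(1)}$, the entries of $m^0$ are $\frac12$ at
position $\frac13$ and $(\frac12,1)$ at position $1$, so $c=\frac12$. For
$\mu=\delta_1^{(1)}+\delta_2^{(1)}$ they are $\frac12$ at each of the positions
$\frac13,\frac23$ and $(\frac32,3)$ at position $1$, so $c=\frac72$. These
three cases give Theorem~\ref{thmex}. The first $G_2$ limit is already visible
with two factors, where
\[
q^2\M_{2\delta_1^{(1)}}(q)=1+q(\mathbf{14}+\mathbf 7)+q^2\,\mathbf{27}
\]
and $\mathbf{14}+\mathbf 7$ is the adjoint module of $B_3$.

Taking multiplicities and using \cite{OSS} gives the following.

\begin{corollary}\label{corbranch}
For $\lambda\in P_+$, the limit of $q^{cN^2}M(N\mu,\lambda;q)$ is the graded
multiplicity of $V_\lambda$ in $\LL_S$. In types $B_n^{(1)}$ and $C_n^{(1)}$
the same is true of the normalized classically restricted one-dimensional sums
of arbitrary products of KR crystals.
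\end{corollary}

\section{Proof of Theorem \ref{thmmain}}\label{secproofmain}
By \eqref{ratio} it is enough to show that
$q^{cN^2}F_{N\mu}\to F_0\ch\LL_S$. In $F_{N\mu}$ replace $m$ by $m+Nm^0$. By
Lemma~\ref{lemground} the linear term disappears:
\[
q^{cN^2}F_{N\mu}=\sum_{m\ge-Nm^0}
\frac{q^{\frac12A(m,m)}e^{-\alpha(m)}}{(q)_{m+Nm^0}} .
\]
By Lemma~\ref{lemfin} this converges to
\begin{equation}\label{lattice}
\frac1{(q)_\infty^{|\SSS|}}\sum_m
\frac{q^{\frac12A(m,m)}e^{-\alpha(m)}}
{\prod_{(a,i)\notin\SSS}(q)_{m_i^{(a)}}},
\end{equation}
where $m_i^{(a)}$ runs over $\Z$ for $(a,i)\in\SSS$, and over the nonnegative
integers otherwise.

We now cut the chain at $k_1,\dots,k_r$. Put $k_{r+1}=\infty$. For
$1\le j\le r+1$ let $m^{[j]}$ be the array whose step function is
$\gamma_m(x+k_{j-1})$ for $0<x<k_j-k_{j-1}$, and zero afterwards. Its entries
at positions below $k_j-k_{j-1}$ are the entries of $m$ inside the interval
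$(k_{j-1},k_j)$. For $j\le r$ its entries at position $k_j-k_{j-1}$ are the
sums $\sum_{i\ge t_ak_j}m_i^{(a)}$.

All $n$ entries of $m$ at position $k_j$ are unrestricted integers, so these
sums are too. Therefore the arrays $m^{[j]}$ vary independently. By
\eqref{int},
\[
A(m,m)=\sum_jA(m^{[j]},m^{[j]}),\qquad\alpha(m)=\sum_j\alpha(m^{[j]}).
\]
Assign to the $j$th interval one factor $1/(q)_\infty$ for each string of
$\SSS$ with position in $(k_{j-1},k_j]$. Then \eqref{lattice} equals
$Z_1\cdots Z_rF_0$, where $Z_j$ is the sum over $m^{[j]}$. It remains to show
that $Z_j=\ch\LL_j$, and there are three cases.

\subsection{The interval contains no point of $S$}
Here $Z_j$ is the right side of \eqref{KNS} with $k=k_j-k_{j-1}$.

\subsection{The interval contains $t-1>0$ points of $S$}\label{ssfull}
This covers $B_n$, $C_n$ and $F_4$, and $G_2$ with two points. The interval has
length one and all entries of $m^{[j]}$ are unrestricted. Let
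$\gamma_1,\dots,\gamma_t$ be the values of the step function on the $t$ equal
parts of $(0,1)$. They range over the lattice
\[
\Gamma=\Bigl\{(\gamma_1,\dots,\gamma_t)\in(Q^\vee)^t:\
\gamma_u-\gamma_v\in\sum_{a\text{ short}}\Z\alpha_a^\vee
\ \text{ for all }u,v\Bigr\},
\]
whose rank is the number of strings with position in $(0,1]$. By \eqref{int},
$A$ is the form $\frac1t\sum_u(\gamma_u,\gamma_u')$ on $\Gamma$, and $\alpha$
is the map $\frac1t\sum_u\gamma_u$.

A basis of $\Gamma$ consists of $\beta_b=(\alpha_b,\dots,\alpha_b)$ for long
$\alpha_b$, together with the vectors $\beta_{a,u}$ for short $\alpha_a$ and
$1\le u\le t$, which have $\alpha_a^\vee$ in place $u$ and $0$ elsewhere. For
long $\alpha_b,\alpha_{b'}$ and short $\alpha_a,\alpha_{a'}$ we find
\begin{gather*}
A(\beta_b,\beta_{b'})=(\alpha_b,\alpha_{b'}),\qquad
A(\beta_b,\beta_{a,u})=(\alpha_b,\alpha_a),\\
A(\beta_{a,u},\beta_{a',v})=\delta_{u,v}(\alpha_a,\alpha_{a'}^\vee).
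\end{gather*}
The middle value is $-1$ if $a$ and $b$ are adjacent, and $0$ otherwise. So the
Gram matrix is the Cartan matrix of the simply-laced diagram made by attaching
$t$ copies of the short part of the diagram of $\g$ to its long part. This is
$D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$, for $\g=B_n$, $C_n$, $F_4$ or $G_2$
respectively.

Moreover $\alpha(\beta_b)=\alpha_b$ and $\alpha(\beta_{a,u})=\alpha_a$. Thus
$\alpha$ is the restriction of weights to $\g$, embedded as the fixed
subalgebra of the diagram automorphism that permutes the copies cyclically.
Hence
\[
Z_j=\frac1{(q)_\infty^{\operatorname{rank}\Gamma}}
\sum_{\beta\in\Gamma}q^{\frac12A(\beta,\beta)}e^{-\alpha(\beta)}
\]
is the restriction to $\g$ of the character of the basic module of the larger
algebra \cite[\S12.13]{Kac}.

\subsection{$\g=G_2$ and the interval contains one point of $S$}
The lattice $\Gamma$ is again the root lattice of $D_4$. Write its elements as
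$n_0\beta_b+\sum_{u=1}^3n_u\beta_{a,u}$. The entries of $m^{[j]}$ at $\frac13$
and $\frac23$ are $n_1-n_2$ and $n_2-n_3$.

Suppose that the point of $S$ is $k_{j-1}+\frac13$. Then $n_2-n_3$ is
nonnegative and carries a factor $1/(q)_{n_2-n_3}$, and there are three factors
$1/(q)_\infty$. Choose orthonormal coordinates in which
\[
\beta_{a,1}=\epsilon_1-\epsilon_2,\quad\beta_b=\epsilon_2-\epsilon_3,\quad
\beta_{a,2}=\epsilon_3+\epsilon_4,\quad\beta_{a,3}=\epsilon_3-\epsilon_4 .
\]
Then $\Gamma$ consists of the $v\in\Z^4$ with even sum, $n_2-n_3=v_4$, and
$\alpha(\epsilon_4)=0$. The map $\alpha$ sends the simple roots
$\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$, $\epsilon_3$ of $B_3$ to
$\alpha_a,\alpha_b,\alpha_a$, so it is restriction along $G_2\subset B_3$. We
obtain
\[
Z_j=\frac1{(q)_\infty^3}
\sum_{\substack{v\in\Z^4,\ v_4\ge0\\v_1+\dots+v_4\text{ even}}}
\frac{q^{\frac12(v_1^2+\dots+v_4^2)}
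e^{-\alpha(v_1\epsilon_1+v_2\epsilon_2+v_3\epsilon_3)}}{(q)_{v_4}} .
\]
By the identities of Euler and Jacobi this is the part of
\[
(-q^{1/2})_\infty\prod_{u=1}^3
(-q^{1/2}e^{\alpha(\epsilon_u)})_\infty(-q^{1/2}e^{-\alpha(\epsilon_u)})_\infty
\]
that has integral powers of $q$. That is the character of the even part of the
Fock space of seven free fermions, which is $L_{B_3}(1)$.

If the point is $k_{j-1}+\frac23$, use $\beta_{a,3},\beta_{a,1},\beta_{a,2}$ in
place of $\beta_{a,1},\beta_{a,2},\beta_{a,3}$. This completes the proof.

\section{Proof of Theorem \ref{thmdb}}\label{secproofdb}
Call a sequence $f(0),f(1),\dots$ \emph{admissible} if
$f(k)=\sum_j\min(k,j)\phi_j$ for nonnegative integers $\phi_j$, almost all
zero. Equivalently, $f$ is integral, concave and eventually constant, with
$f(0)=0$. Then $\phi_j=2f(j)-f(j-1)-f(j+1)$. For $b\ne a$ the sequence
\begin{equation}\label{adm}
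k\mapsto-A(\delta_j^{(b)},\delta_k^{(a)})
=\min\bigl(-(\alpha_a,\alpha_b^\vee)k,\,-(\alpha_a^\vee,\alpha_b)j\bigr)
\end{equation}
is admissible, with limit $-j(\alpha_b,\alpha_a^\vee)$.

\subsection{Rank one}
Put $E(z;q)=\sum_{k\ge0}q^kz^k/(q)_k=1/(qz)_\infty$. Euler's identities give
$E(z;1/q)=(z)_\infty$, so that $E(z;q)E(z;1/q)=1-z$.

\begin{lemma}\label{lemone}
For admissible $f$,
\[
\sum_{m_1,m_2,\dots\ge0}
\frac{q^{\sum_{k,l}\min(k,l)m_km_l-\sum_kf(k)m_k}\,z^{\sum_kkm_k}}
{\prod_k(q)_{m_k}}=E(z;q)\,C_f(z;q),
\]
where $C_f$ is a polynomial in $z$ with $z^{f(\infty)}C_f(1/z;q)=C_f(z;q)$.
\end{lemma}

\begin{proof}
The argument is that of Cohen and Lenstra \cite{CL}. The coefficients of the
powers of $z$ are rational in $q$, so we may assume $q=1/p$ with $p$ prime. Let
$G$ and $H$ be abelian $p$-groups with $m_k$ and $\phi_k$ cyclic factors of
order $p^k$ respectively. Write $\len$ for the length of such a group. By
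\cite[Ch.~II, (1.6)]{Mac} the left side is
\[
\sum_G z^{\len G}\,\frac{|\Hom(G,H)|}{|\Aut G|},
\]
summed over isomorphism classes. For $H=0$ this is $E(z;q)$, by Hall's formula
\cite{Hall}.

Sort the homomorphisms by their image $I\le H$ and the isomorphism class of
their kernel $J$. The group $\Aut G$ acts on the exact sequences
$0\to J\to G\to I\to0$ with stabilizers isomorphic to $\Hom(I,J)$. As $G$
varies, the orbits correspond to the elements of $\Ext(I,J)$. Since
$|\Ext(I,J)|=|\Hom(I,J)|$, the pair $(I,J)$ contributes
$z^{\len I+\len J}/|\Aut J|$. Hence $C_f=\sum_{I\le H}z^{\len I}$. Its symmetry
follows from Pontryagin duality, as $\len H=f(\infty)$.
\end{proof}

\subsection{Weyl invariance}
Define
\[
G_\mu(q)=F_\mu(q)\prod_{\alpha>0}E(e^{-\alpha};q)^{-1}.
\]
Fix a colour $a$. Consider the series supported in a translate of the negative
root cone that have finitely many terms on each line parallel to $\alpha_a$
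and are invariant under the reflection $s_a$. This class is closed under
products. It contains the product of $E(e^{-\alpha};q)^{-1}$ over the positive
roots $\alpha\ne\alpha_a$, because $s_a$ permutes these roots.

In $F_\mu$ fix the part $\bar m$ of $m$ with colours other than $a$. Put
$\xi=\omega(\mu)-\alpha(\bar m)$ and
$f(k)=\langle\mu,\delta_k^{(a)}\rangle-A(\bar m,\delta_k^{(a)})$. By
\eqref{adm}, $f$ is admissible and $f(\infty)=(\xi,\alpha_a^\vee)$. By
Lemma~\ref{lemone} the sum over colour $a$ is a scalar multiple of
\[
E(e^{-\alpha_a};q)\,e^\xi C_f(e^{-\alpha_a};q),
\]
and $e^\xi C_f(e^{-\alpha_a};q)$ is $s_a$-invariant. So
$F_\mu/E(e^{-\alpha_a};q)$ belongs to our class, and therefore so does $G_\mu$.

As $a$ was arbitrary, the coefficients of $G_\mu$ are invariant under the Weyl
group $W$. Its support lies below $\omega(\mu)$, so it is finite, and $G_0=1$.
This proves the product formula for $F_0$.

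\subsection{Factorization}
For $\lambda\in P$ let $\tilde K(\nu,\mu;\lambda)$ be the sum \eqref{K} with
each $\qbin{p+k}{k}$ replaced by $(q^{p+1})_k/(q)_k$. The two agree for
$p\ge0$. For all $p\in\Z$ the $q$-binomial theorem gives
\begin{equation}\label{split}
\frac{(q^{p+1})_k}{(q)_k}
=\sum_{k'+k''=k}\frac{q^{pk''}}{(q;q)_{k'}(q^{-1};q^{-1})_{k''}} .
\end{equation}
Apply this to every factor, so that $m=m'+m''$. By \eqref{p} the exponent of
$q$ becomes
\begin{multline*}
\tfrac12A(m,m)-\langle\mu,m\rangle+\langle\nu+\mu,m''\rangle-A(m,m'')\\
=\bigl(\tfrac12A(m',m')-\langle\mu,m'\rangle\bigr)
-\bigl(\tfrac12A(m'',m'')-\langle\nu,m''\rangle\bigr).
\end{multline*}
The sums over $m'$ and $m''$ therefore separate. With
$\Delta=\prod_{\alpha>0}(1-e^{-\alpha})$ we get
\begin{equation}\label{Ntilde}
\sum_{\lambda\in P}\tilde K(\nu,\mu;\lambda)e^\lambda
=F_\mu(q)F_\nu(1/q)=\Delta\,G_\mu(q)\,G_\nu(1/q).
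\end{equation}
By Weyl's formula, for dominant $\lambda$ the coefficient
$\tilde K(\nu,\mu;\lambda)$ is the multiplicity of $\ch V_\lambda$ in
$G_\mu(q)G_\nu(1/q)$. We show next that $\tilde K=K$ for dominant $\lambda$.
Taking $\nu=0$ then gives $G_\mu=\M_\mu$, and the theorem follows.

\subsection{Negative vacancy numbers}
Let $\lambda\in P_+$. We must show that the terms of $\tilde K$ with a negative
vacancy number add up to zero. As in \cite{DFK08}, we look at the last place
where one occurs. By \eqref{p} and the constraint on $m$,
\[
p_j^{(b)}=(\lambda,\alpha_b^\vee)
-\int_{j/t_b}^\infty(\tau_{\nu+\mu}-\gamma_m,\alpha_b^\vee)\,dx .
\]
So the vacancy numbers at a position depend only on the entries of $m$ at
larger positions, and they are nonnegative far out.

Given a term with a negative vacancy number, choose $(a,i)$ with
$p_i^{(a)}<0$, taking $i/t_a$ maximal and then $a$ minimal. Write
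$m=\bar m+\sum_{k\le i}m_k\delta_k^{(a)}$, where $\bar m$ vanishes on the
strings $(a,1),\dots,(a,i)$. Varying $m_1,\dots,m_i$ with
$d=\sum_{k\le i}km_k$ fixed does not change the choice of $(a,i)$. It
therefore suffices to show that the sum over $m_1,\dots,m_i$ vanishes for
fixed $\bar m$.

The factors belonging to the strings $(a,k)$ with $k>i$ are constant in this
sum. Expand the factors of all other colours by \eqref{split}. This introduces
an array $m''$ supported on those colours, with $0\le m''\le\bar m$, which we
also fix. Up to a constant factor, what remains is
\begin{equation}\label{rest}
\sum_{m_1+2m_2+\dots+im_i=d}
q^{\sum_{k,l}\min(k,l)m_km_l-\sum_kg(k)m_k}
\prod_{k=1}^i\frac{(q^{p_k+1})_{m_k}}{(q)_{m_k}},
\end{equation}
where $p_k=f(k)-2\sum_{l\le i}\min(k,l)m_l$ and
\[
f(k)=\langle\nu+\mu,\delta_k^{(a)}\rangle-A(\bar m,\delta_k^{(a)}),\qquad
g(k)=\langle\mu,\delta_k^{(a)}\rangle-A(\bar m-m'',\delta_k^{(a)}).
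\]
On $0\le k\le i+1$ the strings of colour $a$ in $\bar m$ contribute linear
functions of $k$. Hence, by \eqref{adm}, both $g$ and $f-g$ are concave in this
range and vanish at $0$. The inequalities $p_i^{(a)}<0\le p_{i+1}^{(a)}$ say
that $f(i)<2d\le f(i+1)$.

Put $\tilde f(k)=f(k)$ for $k\le i$, and $\tilde f(k)=2d-1$ for $k>i$. Since
$f(i)\le2d-1\le f(i+1)$, this sequence is admissible. Also put
\[
\tilde g(k)=\sum_{1\le j<i}\min(k,j)\bigl(2g(j)-g(j-1)-g(j+1)\bigr).
\]
Then $\tilde g$ and $\tilde f-\tilde g$ are admissible. Moreover $g-\tilde g$
is a multiple of $k$ on $0\le k\le i$. So replacing $f,g$ by
$\tilde f,\tilde g$ changes \eqref{rest} only by a constant factor.

Having done so, we may allow $m_k>0$ for $k>i$ as well. Indeed, for the largest
such $k$ the vacancy number is $\tilde f(k)-2d=-1$, and the term vanishes. The
sum is now a $\tilde K$ of type $A_1$. By \eqref{Ntilde} and
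Lemma~\ref{lemone} it is the coefficient of $z^d$ in
\[
(1-z)\,C_{\tilde g}(z;q)\,C_{\tilde f-\tilde g}(z;1/q).
\]
The product of the last two factors is symmetric of degree $2d-1$, so its
coefficients of $z^d$ and $z^{d-1}$ agree. Hence \eqref{rest} is zero, and
Theorem~\ref{thmdb} is proved.

\section{Rogers--Ramanujan-type identities for cosets}
Fix a level $\ell\ge1$. In this section $\prod'$ runs over the strings at
positions $<\ell$. For $\nu,\mu\in\C_\ell$ with $\nu\ge0$, and for
$\zeta\in P_+$, define
\begin{align*}
\Theta_\ell(\mu)&=\frac1{(q)_\infty^n}\sum_{m\in\C_\ell}
\frac{q^{\frac12A(m,m)-\langle\mu,m\rangle}e^{\omega(\mu)-\alpha(m)}}
{\prod'(q)_{m_i^{(a)}}},\\
K_\ell(\nu,\mu;\zeta)&=
\sum_{\substack{m\in\C_\ell\\\omega(\nu+\mu)-\alpha(m)=\zeta}}
q^{\frac12A(m,m)-\langle\mu,m\rangle}
\pprod\qbin{p_i^{(a)}+m_i^{(a)}}{m_i^{(a)}},
\end{align*}
with vacancy numbers \eqref{p}. By \eqref{KNS},
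$\Theta_\ell(0)=\ch L_{\g}(\ell)$.

\begin{lemma}\label{lemlevel}
If $\nu,\mu\ge0$, then $K_\ell(\nu,\mu;0)$ is the sum of those terms of
$K(\nu,\mu;0)$ in which $m$ vanishes at positions $>\ell$.
\end{lemma}

\begin{proof}
In both sums the vacancy numbers at positions $\ge\ell$ are zero. So we need
only show that in a nonzero term of $K_\ell(\nu,\mu;0)$ the entries of $m$ at
$\ell$ are nonnegative. The function
$y\mapsto\int_0^y(\tau_{\nu+\mu}-\gamma_m,\alpha_a^\vee)$ is concave on
$[\ell-1/t_a,\ell]$, because only other colours have strings inside this
interval. It is nonnegative at the left end and zero at the right end, so its
final slope is at most $0$. Thus the value
$\sum_am_{t_a\ell}^{(a)}\alpha_a^\vee$ of $\gamma_m$ just below $\ell$ is
dominant, and its coefficients are nonnegative.
\end{proof}

In particular, for $\mu\ge0$, the level-restricted fermionic form of
\cite{HKOTY} is
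\[
M_\ell(\mu;q)=K_\ell(0,\mu;0),\qquad\text{and}\qquad
M_\ell(\mu;1/q)=K_\ell(\mu,0;0).
\]

Write $\chi_\nu=\M_\nu(1/q)$. For $\zeta\in P_+$ let $\chi_\zeta$ be $\chi_\nu$
with $\nu=\sum_a(\zeta,\alpha_a^\vee)\delta_1^{(a)}$, and let
$(q)_\zeta=\prod_a(q)_{(\zeta,\alpha_a^\vee)}$. Releasing one bound in
\eqref{db} gives a transformation with a positive kernel. Its case $\nu=\mu=0$
is the spinon formula of \cite[\S5]{HKOTY}.

\begin{theorem}\label{thmtrans}
For $\nu,\mu\in\C_\ell$ with $\nu\ge0$,
\[
\Theta_\ell(\mu)\,\chi_\nu
=\sum_{\zeta\in P_+}K_\ell(\nu,\mu;\zeta)\,\frac{\chi_\zeta}{(q)_\zeta}.
\]
\end{theorem}

\begin{proof}
Take a strictly dominant $\beta\in Q^\vee$. Let $\mu^1$ and $m^1$ be the arrays
supported at position $\ell$ with $\tau_{\mu^1}=\gamma_{m^1}=\beta$ on
$(0,\ell)$. Their entries at $\ell$ are positive integers. For large $N$,
Theorem~\ref{thmdb} gives
\[
\chi_\nu F_{\mu+N\mu^1}/F_0
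=\sum_{\lambda\in P_+}K(\nu,\mu+N\mu^1;\lambda)\ch V_\lambda .
\]
Replace $m$ by $m+Nm^1$ on both sides. Up to a common power of $q$, the
exponents, weights and vacancy numbers become those belonging to $\mu$. Now
let $N\to\infty$. The entries of $m$ at $\ell$ become unrestricted. Their
factors tend to $1/(q)_\infty$ on the left, and to
$1/(q)_{p^{(a)}_{t_a\ell}}$ on the right.

Cut the chain at $\ell$ as in Section~\ref{secproofmain}, giving
$m^{[1]}\in\C_\ell$ and $m^{[2]}\ge0$. On the left, the sum over $m^{[2]}$
cancels $F_0$ and the sum over $m^{[1]}$ is $\Theta_\ell(\mu)$. On the right,
put $\zeta=\omega(\nu+\mu)-\alpha(m^{[1]})$. Then
\[
p_{t_a\ell}^{(a)}=(\zeta,\alpha_a^\vee),\qquad
p_{t_a\ell+i}^{(a)}=(\zeta,\alpha_a^\vee)-A(m^{[2]},\delta_i^{(a)})
\quad(i\ge1).
\]
So $\zeta$ is dominant and the sum over $m^{[2]}$ is $\chi_\zeta$.
\end{proof}

Let $\CT$ extract the coefficient of $e^0$. For a standard Levi subalgebra
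$\lv\subset\g$, possibly $\g$ itself, put
\[
\hat\Delta_{\lv}=(q)_\infty^n
\prod_{\substack{\alpha>0\\\alpha\text{ a root of }\lv}}
(e^{-\alpha})_\infty(qe^\alpha)_\infty,\qquad
b_{\lv}(V)=\CT\bigl(\hat\Delta_{\lv}\ch V\bigr).
\]
For the modules $V$ considered here, the Weyl--Kac formula shows that
$b_{\lv}(V)$ is the branching function that counts copies of the vacuum module
of the affinization of $\lv$ in $V$.

\begin{corollary}\label{corCT}
For $\mu\in\C_\ell$ we have
$\CT\bigl(\hat\Delta_{\g}\Theta_\ell(\mu)\bigr)=K_\ell(0,\mu;0)$.
\end{corollary}

\begin{proof}
Since $\chi_\zeta=\ch V_\zeta+O(q)$, the $\chi_\zeta$ form a topological basis
of $\Z[P]^W((q))$ over $\Z((q))$. Let $\psi$ extract the coefficient of
$\chi_0=1$. By Theorem~\ref{thmtrans} it is enough to show that
$\psi(f)=\CT(\hat\Delta_{\g}f)$. This is in effect Macdonald's orthogonality at
$t=0$, but it also follows from what we have.

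Theorem~\ref{thmtrans} and Lemma~\ref{lemlevel} give, for fixed $\nu$ and large
$\ell$,
\[
\psi\bigl(\chi_\nu\ch L_{\g}(\ell)\bigr)=K(\nu,0;0)=\CT(\Delta\chi_\nu).
\]
As $\ell\to\infty$ we have $\ch L_{\g}(\ell)\to\Delta/\hat\Delta_{\g}$, which
is a unit of $\Z[P]^W((q))$. Hence
$\psi(f\Delta/\hat\Delta_{\g})=\CT(f\Delta)$ for $f=\chi_\zeta$, and so for
all $f$.
\end{proof}

We can now take both limits of the level-restricted form. In the next two
theorems $p_i^{(a)}=-A(m,\delta_i^{(a)})$.

\begin{theorem}\label{thmIII}
With the notation of Theorem~\ref{thmmain}, and for $\ell\ge k_r$,
\begin{align*}
\lim_{N\to\infty}q^{cN^2}M_\ell(N\mu;q)
&=\sum_mq^{\frac12A(m,m)}
\pprod_{(a,i)\in\SSS}\frac1{(q)_{p_i^{(a)}}}
\pprod_{(a,i)\notin\SSS}\qbin{p_i^{(a)}+m_i^{(a)}}{m_i^{(a)}}\\
&=b_{\g}\bigl(\LL_S\otimes L_{\g}(\ell-k_r)\bigr).
\end{align*}
The sum is over the integer arrays $m$ with $\alpha(m)=0$ that vanish at
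positions $>\ell$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{corCT} to $N\mu$ and replace $m$ by $m+Nm^0$ on both
sides. Then $q^{cN^2}K_\ell(0,N\mu;0)$ tends to the displayed sum. The argument
of Section~\ref{secproofmain}, with $(k_r,\ell)$ as the last interval if
$\ell>k_r$, shows that $q^{cN^2}\Theta_\ell(N\mu)$ tends to
$\ch\LL_S\ch L_{\g}(\ell-k_r)$.
\end{proof}

For example, $\g=G_2$ and $\ell=1$ give
\[
b_{G_2}(L_{B_3}(1))=\sum_{i,j\ge0}\frac{q^{2(i^2-ij+j^2)}}{(q)_{2i}}
\qbin{i}{2j},\qquad
b_{G_2}(L_{D_4}(1))=\sum_{i,j\ge0}
\frac{q^{2(i^2-ij+j^2)}}{(q)_{2i}(q)_{2j}} .
\]
The first sum is the familiar fermionic form of the vacuum character of the
tricritical Ising model.

The opposite limit is insensitive to perfectness. It depends only on which
colours occur.

\begin{theorem}\label{thmII}
Let $\nu$ be a nonnegative integer array supported at positions $<\ell$, and
let $J$ be the set of colours in its support. Let $\lv$ be the Levi subalgebra
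with simple roots $\alpha_a$, $a\notin J$. As $N\to\infty$ through the integers
with $N\omega(\nu)\in\ell Q^\vee$,
\begin{multline*}
\lim_{N\to\infty}q^{-N^2|\omega(\nu)|^2/2\ell}M_\ell(N\nu;1/q)\\
=\sum_{\substack{m\in\C_\ell\\\alpha(m)=0}}q^{\frac12A(m,m)}
\pprod_{a\in J}\frac1{(q)_{m_i^{(a)}}}
\pprod_{a\notin J}\qbin{p_i^{(a)}+m_i^{(a)}}{m_i^{(a)}}
=b_{\lv}\bigl(L_{\g}(\ell)\bigr).
\end{multline*}
\end{theorem}

\begin{proof}
In $K_\ell(N\nu,0;0)$ shift $m$ by the array at position $\ell$ whose step
function is $N\omega(\nu)/\ell$ on $(0,\ell)$. The constraint becomes
$\alpha(m)=0$, and the exponent becomes
$\frac12A(m,m)+N^2|\omega(\nu)|^2/2\ell$. The vacancy numbers become
\[
-A(m,\delta_i^{(a)})+N\sum_j\Bigl(\min(i,j)-\frac{ij}{t_a\ell}\Bigr)\nu_j^{(a)}.
\]
For $i<t_a\ell$ the coefficient of $N$ is positive if $a\in J$ and zero
otherwise. This gives the first equality.

For the second, insert \eqref{KNS} into $b_{\lv}(L_{\g}(\ell))$. Write
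$m=\bar m+u$, where $\bar m$ has colours in $J$ and $u$ has the other colours.
Only those $\bar m$ with $\alpha(\bar m)=0$ contribute to the constant term.
Fix such an $\bar m$, and let $\lv'=[\lv,\lv]$. By \eqref{adm} there is an
integer array $\mu$ for $\lv'$ such that $\langle\mu,u\rangle=-A(\bar m,u)$ for
all $u$. It lies in $\C_\ell$, because strings of $\bar m$ at position $\ell$
affect only the entries of $\mu$ at $\ell$. Also $\omega(\mu)=0$, because
$\alpha(\bar m)=0$.

The sum over $u$, divided by $(q)_\infty^{n-|J|}$, is thus $\Theta_\ell(\mu)$
for $\lv'$. The other $|J|$ factors $1/(q)_\infty$ cancel against
$\hat\Delta_{\lv}=(q)_\infty^{|J|}\hat\Delta_{\lv'}$. Now apply
Corollary~\ref{corCT} to each simple factor of $\lv'$. For a factor all of
whose roots are short in $\g$, we have
$A(u,u)=\sum(\alpha_a,\alpha_b^\vee)\min(i,j)u_i^{(a)}u_j^{(b)}$, and the
corollary applies at level $t\ell$. The result is the sum over $u$ in the
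statement.
\end{proof}

\section{Outlook: can the larger algebra be seen on paths?}
Section~\ref{secproofmain} explains where $\y$ comes from. A short colour takes
$t$ steps per unit interval, and once its bounds are released these steps
behave like $t$ independent copies of the short simple roots. This explanation
concerns characters only. The crystal of semi-infinite paths is a direct sum of
highest weight crystals \cite{HKKOT}, and such a sum is determined by its
character. Still, our argument provides no explicit isomorphism, and it says
nothing about the existence of KR crystals in exceptional types. It would be
interesting to define the additional Kashiwara operators of $\y$ directly on
paths.

Our chain also matches only one of the two kinds of step in the Burge tree of
\cite{W}. In rank one the other kind leads to continued fractions and to the
nonunitary minimal models. The corresponding generalization of \eqref{M} to
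higher rank is asked for in \cite[\S1.5]{HKOTT}, and we leave it open.

\end{document}
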